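\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\alb}{\alpha_\bullet}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfab}{\mfa_\bullet}
\newcommand{\mfbb}{\mfb_\bullet}
\newcommand{\ep}{\epsilon}
\newcommand{\ld}{\lambda}
\newcommand{\vp}{\varphi}
\providecommand{\abs}[1]{\left|#1\right|}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Asymptotic multiplicities and convexity]{Asymptotic multiplicities and Demailly's strong continuity via convexity}
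\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Samuel multiplicity, mixed multiplicity, asymptotic multiplier ideals, residual Monge-Amp\`ere mass, Demailly approximation}


\begin{abstract}
\noindent Boucksom proved that a graded system of zero-dimensional ideals has the same asymptotic multiplicity as its sequence of asymptotic multiplier ideals, answering a question of Ein, Lazarsfeld and Smith. Kim and Rashkovskii deduced Demailly's strong continuity for Green functions, Siu functions and all plurisubharmonic weights with sup-analytic singularities. We derive these theorems from one classical convexity inequality for a pair of ideals, whose short proof is included. The argument needs neither the intersection theory of b-divisors nor the strong openness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a point $p$ on a smooth complex variety $X$ of dimension $n \ge 1$, and write $\mfm$ for its maximal ideal. Consider a graded system $\mfab = (\mfa_m)_{m \ge 1}$ of $\mfm$-primary ideals: each $\mfa_m$ has zero set $\{p\}$, and $\mfa_k \mfa_m \subset \mfa_{k+m}$. Its $m$-th asymptotic multiplier ideal $\mfb_m$ is the largest of the multiplier ideals $\JJ(\frac{m}{q} \cdot \mfa_q)$, $q \ge 1$ (cf. \cite[\S 11.1]{L}). With $e(\cdot)$ denoting the Samuel multiplicity, the two limits
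$$ e(\mfab) = \lim_{m \to \infty} \frac{e(\mfa_m)}{m^n}, \qquad e(\mfbb) = \lim_{m \to \infty} \frac{e(\mfb_m)}{m^n} $$
exist by \cite{ELS}, \cite{M02}. Ein, Lazarsfeld and Smith \cite{ELS} showed that they agree for the valuation ideals of a quasimonomial valuation, and asked about the general case. Musta\c{t}\u{a} \cite{M02} treated monomial ideals. The full answer was given by Boucksom in the appendix to a paper of Kim and Rashkovskii.

\begin{theorem}[Boucksom, {\cite[Thm. 1.4]{KR}}]\label{main}
Every graded system of $\mfm$-primary ideals on $X$ satisfies $e(\mfab) = e(\mfbb)$.
\end{theorem}

This has a counterpart for plurisubharmonic (psh) functions. Let $\vp$ be a \emph{psh weight}, that is, a psh germ at $0 \in \CC^n$ which is locally bounded away from $0$. Write $L_n(\vp) = (dd^c \vp)^n(\{0\})$ for its residual Monge-Amp\`ere mass and $(\vp_m)$ for its Demailly approximation (see \S\ref{weights}). One says that \emph{Demailly's strong continuity} holds for $\vp$ if $L_n(\vp_m) \to L_n(\vp)$. It holds for tame weights \cite{BFJ} and for asymptotically analytic weights \cite{R13}, but it fails in general by examples of C.~Li \cite{Li}. Kim and Rashkovskii used Theorem~\ref{main} to obtain the next two results. The functions appearing in them are defined in \S\ref{greensiu} and \S\ref{supsec}.

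\begin{theorem}[{\cite[Thm. 1.5]{KR}}]\label{gs}
Let $\vp$ be the Green function or a Siu function of a graded system $\mfab$ of $\mfm$-primary ideals. Then $L_n(\vp_m) \to L_n(\vp) = e(\mfab)$.
\end{theorem}

\begin{theorem}[{\cite[Thm. 1.6]{KR}}]\label{sup}
Every psh weight with sup-analytic singularities satisfies Demailly's strong continuity.
\end{theorem}

The purpose of this paper is to give short proofs of these three theorems. In particular we prove both of the statements whose equivalence is \cite[Thm. 1.2]{KR}.

It is elementary that $\mfab$ and $\mfbb$ have the same asymptotic order along each divisor over $p$. The difficulty is that the divisors needed to compute $e(\mfa_m)$ and $e(\mfb_m)$ change with $m$ (cf. Example~\ref{ex}). Boucksom overcomes it with the intersection theory of nef Weil b-divisors \cite{BFJ}, using the continuity of the intersection product along both decreasing and increasing sequences. The increasing case \cite[Thm. A.1]{BFF} is the hard one: it is proved by induction on the number of varying entries, using estimates derived from the Hodge index theorem. The passage to Theorems~\ref{gs} and \ref{sup} in \cite{KR} further uses the strong openness theorem \cite{GZ} and the theory of maximal weights from \cite{R06}, \cite{R13}.

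We instead bound the multiplicity from below by its tangent at one fixed member of the graded system. For two ideals, possibly with real exponents, the bound reads
\begin{equation}\label{tangent}
e(\beta) \ge n\, e(\al;\beta) - (n-1)\, e(\al),
\end{equation}
where $e(\al;\beta)$ is the mixed multiplicity of $n-1$ copies of $\al$ and one copy of $\beta$. For fixed $\al$, the right hand side depends on $\beta$ only through finitely many valuations. So we may put $\beta = \mfb_m^{1/m}$ and let $m \to \infty$ in a finite sum, and only afterwards let $\al$ run through the graded system. No uniform estimate is required. This gives a semicontinuity statement (Proposition~\ref{key}) in which the ideals $\mfb_m$ need no structure at all. It therefore applies directly to the multiplier ideals of a psh weight, without identifying them with asymptotic multiplier ideals. This is why strong openness is not needed.

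The ingredients are classical, and only their use for the above theorems is claimed here. The finite formula for $e(\al;\beta)$ goes back to the degree functions of Rees \cite{Re} (cf. \cite{CM}). Inequality \eqref{tangent} is a linearized form of an inequality of Teissier \cite{T} and Rees--Sharp \cite{RS}. We prove it from a negativity statement which also underlies \cite[Thm. A.1]{BFF}, by the computation that Mumford \cite{Mum} used for surfaces. Obtaining semicontinuity from tangent inequalities is a familiar idea for the Monge-Amp\`ere energy, cf. \cite{BJ}.

Among related results, Blum, Liu and Qi \cite[Thm. 1.4]{BLQ} and Cutkosky \cite{C26} show that two nested graded systems have equal multiplicity exactly when they have equal divisorial values. These results concern two graded systems, whereas $\mfbb$ satisfies the opposite inclusions $\mfb_{k+m} \subset \mfb_k \mfb_m$. The recent preprint \cite{H26} develops a general theory of residual masses and their approximation by multiplier ideals, and its Theorem D contains an analytic version of \eqref{tangent}.

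Section 2 contains the three properties of mixed multiplicities that we need, with proofs. Theorem~\ref{main} is proved in Section 3, Theorem~\ref{gs} in Section 4 and Theorem~\ref{sup} in Section 5.

\section{Multiplicities of zero-dimensional ideals}

We use the following \textbf{conventions and notations}.

\begin{itemize}
\item A \emph{model} is a projective birational morphism $\pi : Y \to X$, with $Y$ smooth, which is an isomorphism over $X \setminus \{p\}$.

\item A \emph{valuation} always means $v = \ord_E$ for a prime divisor $E \subset \pi^{-1}(p)$ on a model. Its log discrepancy is $\ld_v = 1 + \ord_E K_{Y/X}$.

\item An \emph{$\RR$-ideal} is a formal power $\al = \mfa^c$, where $c > 0$ is real and $\mfa$ is $\mfm$-primary or the unit ideal. We put $v(\al) = c\, v(\mfa)$ and $e(\al) = c^n e(\mfa)$, with $e(\OO_X) = 0$.

\item We write $\al \preceq \beta$ if $v(\al) \ge v(\beta)$ for every valuation $v$.
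\end{itemize}

\subsection{Intersection numbers}

Given a model and finitely many $\RR$-ideals, Hironaka's theorem provides a dominating model which is a log resolution of all of them. Let $\pi : Y \to X$ be a model resolving $\al = \mfa^c$, and let $E_i$ be the prime divisors in $\pi^{-1}(p)$. We call
$$ A = - \sum_i \ord_{E_i}(\al)\, E_i $$
the \emph{divisor of $\al$} on $Y$. On a higher model, the divisor of $\al$ is the pullback of $A$. Since $\pi^{-1}(p)$ is projective, intersection numbers of divisors supported on it are defined, and $e(\al) = -A^n$ (cf. \cite[\S 1.6.B]{L}).

The line bundle $\mfa \cdot \OO_Y$ is globally generated near $\pi^{-1}(p)$. Hence, for divisors $A_1, \ldots, A_k$ of $\RR$-ideals,
\begin{equation}\label{nef}
A_1 \cdots A_k \cdot Z \ge 0 \quad \text{for every effective $k$-cycle $Z$ in $\pi^{-1}(p)$.}
\end{equation}

\subsection{Mixed multiplicities}

If $A$ and $B$ are the divisors of $\al$ and $\beta$ on a common model, we set $e(\al;\beta) = -A^{n-1} \cdot B$. By the projection formula this does not depend on the model.

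\begin{lemma}\label{mixed}
Let $\al$ be an $\RR$-ideal.
\begin{enumerate}
\item There are finitely many valuations $v_i$ and numbers $d_i \ge 0$ such that $e(\al;\beta) = \sum_i d_i\, v_i(\beta)$ for every $\RR$-ideal $\beta$.
\item If $\al \preceq \beta$, then $e(\al) \ge e(\al;\beta) \ge e(\beta)$.
\item For every $\RR$-ideal $\beta$ we have $e(\beta) \ge n\, e(\al;\beta) - (n-1)\, e(\al)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a model $Y$ resolving $\al$, and put $v_i = \ord_{E_i}$ and $d_i = A^{n-1} \cdot E_i$. Then $d_i \ge 0$ by \eqref{nef}. The divisor of $\beta$ on a higher model pushes forward to $-\sum_i v_i(\beta) E_i$ on $Y$, so the claim is the projection formula.

For the other two parts, work on a model resolving both $\al$ and $\beta$ and put $s_k = -A^{n-k} \cdot B^k$. Thus $s_0 = e(\al)$, $s_1 = e(\al;\beta)$ and $s_n = e(\beta)$.

(2) The divisor $B - A$ is effective, so \eqref{nef} gives
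$$ s_k - s_{k+1} = A^{n-k-1} \cdot B^k \cdot (B-A) \ge 0. $$

(3) The claim is trivial if $n = 1$ or $A = 0$, so we exclude these cases. Then each $F_i = \ord_{E_i}(\al) E_i$ is a positive multiple of $E_i$, and we can write $B - A = \sum_i t_i F_i$ with $t_i \in \RR$. Fix $0 \le k \le n-2$ and consider the symmetric bilinear form
$$ Q(F,F') = A^{n-k-2} \cdot B^k \cdot F \cdot F'. $$
By \eqref{nef} we have $Q(A,F_i) \ge 0$. For $i \ne j$ the cycle $F_i \cdot F_j$ is effective, so also $Q(F_i,F_j) \ge 0$. Using $A = -\sum_i F_i$, we get
\begin{align*}
s_k - 2 s_{k+1} + s_{k+2} &= -Q(B-A, B-A) \\
&= \sum_i t_i^2\, Q(A,F_i) + \sum_{i<j} (t_i - t_j)^2\, Q(F_i,F_j) \ge 0.
\end{align*}
So the sequence $(s_k)$ is convex, and $s_n - s_0 \ge n (s_1 - s_0)$.
\end{proof}

\section{Asymptotic multiplicities}

\subsection{Semicontinuity}

We call a sequence $\alb = (\al_j)_{j \ge 1}$ of $\RR$-ideals \emph{increasing} if $\al_j \preceq \al_{j+1}$ for all $j$. In this case the nonnegative numbers $v(\al_j)$ and $e(\al_j)$ are nonincreasing in $j$, the latter by Lemma~\ref{mixed}~(2). We denote their limits by $v(\alb)$ and $e(\alb)$.

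\begin{proposition}\label{key}
Let $\alb$ be an increasing sequence of $\RR$-ideals. Let $(\beta_m)$ be any sequence of $\RR$-ideals such that $\liminf_m v(\beta_m) \ge v(\alb)$ for every valuation $v$. Then
$$ \liminf_{m \to \infty} e(\beta_m) \ge e(\alb). $$
\end{proposition}

\begin{proof}
Fix $j$, and let $v_i$ and $d_i$ be given by Lemma~\ref{mixed}~(1) for $\al_j$. As there are only finitely many $v_i$,
$$ \liminf_{m \to \infty} e(\al_j;\beta_m) \ge \sum_i d_i\, v_i(\alb) = \lim_{k \to \infty} e(\al_j;\al_k) \ge e(\alb). $$
The last step holds because $e(\al_j;\al_k) \ge e(\al_k)$ for $k \ge j$, by Lemma~\ref{mixed}~(2). Now Lemma~\ref{mixed}~(3) gives
$$ \liminf_{m \to \infty} e(\beta_m) \ge n\, e(\alb) - (n-1)\, e(\al_j), $$
and it remains to let $j \to \infty$.
\end{proof}

\begin{example}\label{ex}
Convergence on each valuation does not by itself imply convergence of multiplicities. At the origin of $\CC^2$ take $\beta_m = (x^m - y^m, x^{2m})^{1/m}$, so that $e(\beta_m) = 2$. For a given $v$, at most one linear form up to scalars has value greater than $v(\mfm)$. Since $x^m - y^m$ has $m$ distinct linear factors, $v(\beta_m) \to v(\mfm)$. However, $e(\mfm) = 1$.
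\end{example}

\subsection{Graded systems of ideals}

To a graded system $\mfab$ of $\mfm$-primary ideals we attach the $\RR$-ideals
\begin{equation}\label{alj}
\al_j = (\mfa_{j!})^{1/j!}.
\end{equation}
Since $(\mfa_q)^k \subset \mfa_{qk}$, the sequence $\alb$ is increasing and $v(\mfa_q)/q \ge v(\al_q) \ge v(\alb)$ for all $q$ and $v$. Clearly $e(\alb) = e(\mfab)$.

\begin{proof}[Proof of Theorem~\ref{main}]
The inclusions $\mfa_m \subset \JJ(\mfa_m) \subset \mfb_m$ give $e(\mfbb) \le e(\mfab)$.

Conversely, let $v = \ord_E$ be a valuation and let $m \ge 1$. Choose $q$ with $\mfb_m = \JJ(\frac{m}{q} \cdot \mfa_q)$, and a log resolution $\pi : Y \to X$ of $\mfa_q$ on which $E$ appears. If $\mfa_q \cdot \OO_Y = \OO_Y(-F)$, then by definition $\mfb_m = \pi_* \OO_Y(K_{Y/X} - \lfloor \frac{m}{q} F \rfloor)$. Reading off the coefficient of $E$, we obtain the standard estimate (cf. \cite{JM})
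$$ v(\mfb_m) \ge \frac{m}{q}\, v(\mfa_q) - \ld_v \ge m\, v(\alb) - \ld_v. $$
Thus Proposition~\ref{key} applies to $\beta_m = \mfb_m^{1/m}$ and gives $e(\mfbb) \ge e(\mfab)$.
\end{proof}

\section{Plurisubharmonic functions associated to sequences of ideals}

\subsection{Plurisubharmonic weights}\label{weights}

From now on $(X,p) = (\CC^n,0)$. Ideals of finite colength in the analytic local ring at $0$ contain a power of $\mfm$, so they correspond to algebraic ones with the same multiplicity, and Sections 2 and 3 apply to them. For $\al = \mfa^c$ we write $\abs{\mfa} = \sum_i \abs{g_i}$ and $\log\abs{\al} = c \log \abs{\mfa}$, where $g_i$ are finitely many generators of $\mfa$. Relations involving $O(1)$ are understood near $0$. We denote by $\PSH^-(D)$ the set of nonpositive psh functions on $D$, and by a star the upper semicontinuous regularization.

For a psh weight $\vp$, the multiplier ideal $\JJ(m\vp)$ consists of the holomorphic germs $f$ with $\abs{f}^2 e^{-2m\vp}$ integrable near $0$. It is $\mfm$-primary or the unit ideal. The Demailly approximants of $\vp$ on a bounded pseudoconvex neighborhood $\Omega$ of $0$ are
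$$ \vp_m = \frac1m \sup \Big\{ \log\abs{f} : f \in \OO(\Omega),\ \int_\Omega \abs{f}^2 e^{-2m\vp}\, dV < 1 \Big\}. $$
We use three basic results of Demailly.

\begin{itemize}
\item[(A)] If $u$ and $w$ are psh weights with $u \le w + O(1)$, then $L_n(u) \ge L_n(w)$ (the comparison theorem, \cite{D93}).
\item[(B)] $L_n(\log\abs{\al}) = e(\al)$ for every $\RR$-ideal $\al$ (\cite[Lem. 2.1]{D09}).
\item[(C)] $\vp \le \vp_m + O(1)$ and $\vp_m = \frac1m \log\abs{\JJ(m\vp)} + O(1)$ (\cite{D92}, cf. \cite[Thm. 13.2]{D11}).
\end{itemize}

\subsection{A criterion for strong continuity}

Let $\alb$ be an increasing sequence of $\RR$-ideals and let $D \subset \CC^n$ be a bounded domain containing $0$. Define
\begin{equation}\label{env}
G_{\alb} = \big( \sup \{ h \in \PSH^-(D) : h \le \log\abs{\al_j} + O(1) \text{ for some } j \} \big)^*.
\end{equation}
If $\log\abs{\al_j}$ is formed with polynomial generators, it is psh and bounded above on $D$. Hence $G_{\alb} \ge \log\abs{\al_j} + O(1)$ for every $j$, and $G_{\alb}$ is a psh weight.

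The following lemma is the analytic form of the estimate for $v(\mfb_m)$ used above. Its proof is the usual computation at a general point of a divisor, cf. \cite{BFJ}.

\begin{lemma}\label{schwarz}
If $\vp$ is a psh weight with $\vp \le G_{\alb} + O(1)$, then
$$ v(\JJ(m\vp)) \ge m\, v(\alb) - \ld_v $$
for every valuation $v$ and every $m \ge 1$.
\end{lemma}

\begin{proof}
Let $v = \ord_E$ on a model $\pi$, put $t = v(\alb)$, and let $f \in \JJ(m\vp)$ be nonzero. Choose a neighborhood $U \subset D$ of $0$ on which $\abs{f}^2 e^{-2m\vp}$ is integrable and $\vp \le G_{\alb} + C$. Around a general point of $E$, choose a coordinate unit polydisc $\Delta \subset \pi^{-1}(U)$ such that
\begin{itemize}
\item $\Delta \cap \pi^{-1}(0) = \Delta \cap E = \{ y_1 = 0 \}$, and
\item $\abs{f \circ \pi}$ and $\abs{\det d\pi}$ are comparable on $\Delta$ to $\abs{y_1}^{v(f)}$ and $\abs{y_1}^{\ld_v - 1}$ respectively.
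\end{itemize}

Let $h$ be a member of the family in \eqref{env}, and fix $y_2, \ldots, y_n$. As a function of $y_1$, the difference $h \circ \pi - t \log\abs{y_1}$ is subharmonic (or identically $-\infty$) on the punctured unit disc. It is bounded above near $y_1 = 0$ because $v(\al_j) \ge t$ for all $j$. Its upper limit as $\abs{y_1} \to 1$ is at most $0$ because $h \le 0$. By the maximum principle, $h \circ \pi \le t \log\abs{y_1}$ on $\Delta \setminus E$.

On $\Delta \setminus E$ this bound is continuous and $\pi$ is an open embedding, so the bound also holds for $G_{\alb} \circ \pi$. Thus $\vp \circ \pi \le t \log\abs{y_1} + C$ there. Changing variables in the integral of $\abs{f}^2 e^{-2m\vp}$, we find that $\abs{y_1}^{2(v(f) - mt + \ld_v - 1)}$ is integrable on $\Delta$. This means that $v(f) > mt - \ld_v$.
\end{proof}

\begin{proposition}\label{crit}
Let $\vp$ be a psh weight such that
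$$ \text{\rm (i) } \ \vp \le G_{\alb} + O(1) \qquad \text{and} \qquad \text{\rm (ii) } \ L_n(\vp) \le e(\alb). $$
Then $L_n(\vp_m) \to L_n(\vp) = e(\alb)$. Condition {\rm (ii)} holds whenever $\vp \ge \log\abs{\al_j} + O(1)$ for every $j$.
\end{proposition}

\begin{proof}
Put $\beta_m = \JJ(m\vp)^{1/m}$. By (A), (B), (C) and (ii),
$$ e(\beta_m) = L_n(\vp_m) \le L_n(\vp) \le e(\alb). $$
On the other hand, Lemma~\ref{schwarz} and Proposition~\ref{key} give $\liminf_m e(\beta_m) \ge e(\alb)$. The last assertion follows from (A) and (B).
\end{proof}

\subsection{Green and Siu functions}\label{greensiu}

Let $\mfab$ be a graded system of $\mfm$-primary ideals on a bounded hyperconvex domain $D \ni 0$. As in \cite[\S 3]{KR}, its \emph{Green function} is $G_{\mfab} = (\sup_k \frac1k G_{\mfa_k})^*$, where
$$ G_{\mfa_k} = \sup \{ h \in \PSH^-(D) : h \le \log\abs{\mfa_k} + O(1) \}. $$
A \emph{Siu function} of $\mfab$ is a psh function of the form
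$$ \vp = \log \sum_{k \ge 1} \ep_k \abs{\mfa_k}^{1/k}, $$
for some choice of generators of the $\mfa_k$ and of coefficients $\ep_k > 0$.

\begin{proof}[Proof of Theorem~\ref{gs}]
Take $\alb$ as in \eqref{alj}, so that $e(\alb) = e(\mfab)$. For $k \le j$ the inclusion $(\mfa_k)^{j!/k} \subset \mfa_{j!}$ gives
\begin{equation}\label{kj}
\tfrac1k \log\abs{\mfa_k} \le \log\abs{\al_j} + O(1).
\end{equation}
Hence $G_{\mfab} = G_{\alb}$. We have seen that $G_{\alb} \ge \log\abs{\al_j} + O(1)$ for all $j$, so Proposition~\ref{crit} applies to the Green function.

Let $\vp$ be a Siu function. Keeping only the term $k = j!$ of the series, we get $\vp \ge \log\abs{\al_j} + O(1)$. Replace $D$ by a small ball on which $\vp \le C$. By \eqref{kj}, the psh functions $\log \sum_{k \le j} \ep_k \abs{\mfa_k}^{1/k} - C$ belong to the family in \eqref{env}. Their supremum is $\vp - C$, so $\vp \le G_{\alb} + C$, and Proposition~\ref{crit} applies again.
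\end{proof}

\section{Sup-analytic singularities}\label{supsec}

The \emph{Green function} of a psh weight $\vp$ on a bounded hyperconvex domain $D \ni 0$ is
$$ G_\vp = \big( \sup \{ h \in \PSH^-(D) : h \le \vp + O(1) \} \big)^*. $$
A psh weight $u$ is called \emph{maximal} if $(dd^c u)^n$ vanishes away from $0$.

\begin{definition}[\cite{R13}, {\cite[\S 5.1]{KR}}]\label{supdef}
A maximal psh weight has sup-analytic singularities if, on some neighborhood of $0$, it is almost everywhere the limit of an increasing sequence of maximal psh weights of the form $\psi_j = \log\abs{\al_j} + O(1)$, where the $\al_j$ are $\RR$-ideals. An arbitrary psh weight $\vp$ has sup-analytic singularities if $G_\vp$ has them for some $D$.
\end{definition}

The second half of this definition requires a comparison of $\vp$ with $G_\vp$. It is due to Rashkovskii \cite[\S 5]{R06}, and we include a proof of the part we use.

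\begin{lemma}\label{green}
Every psh weight $\vp$ satisfies $\vp \le G_\vp + O(1)$ and $L_n(\vp) \le L_n(G_\vp)$.
\end{lemma}

\begin{proof}
For small $r > 0$, the function $\vp$ is bounded near the shell $\{ r \le \|z\| \le 2r \}$. Choose $a > 0$ and $b \in \RR$ so that $\ell = a \log\|z\| + b$ is less than $\vp$ near the inner sphere and greater than $\vp$ near the outer one. The function equal to $\vp$ on the inner ball, to $\max\{\vp,\ell\}$ on the shell and to $\ell$ outside is psh on $\CC^n$. Subtracting a constant, we get $h_0 \in \PSH^-(D)$ which is locally bounded away from $0$ and satisfies $h_0 = \vp + O(1)$. Since $h_0 \le G_\vp$, the first claim follows.

The family defining $G_\vp$ is closed under finite maxima. By Choquet's lemma, it contains a sequence $h_0 \le h_1 \le \cdots$ converging to $G_\vp$ almost everywhere. Each $h_j$ is a psh weight with $L_n(h_j) \ge L_n(\vp)$, by (A). Let $\chi$ be a test function on $D$ with $0 \le \chi \le 1$ and $\chi = 1$ near $0$. Then
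$$ L_n(\vp) \le \int \chi\, (dd^c h_j)^n = \int h_j\, (dd^c h_j)^{n-1} \wedge dd^c \chi. $$
Near the support of $dd^c \chi$ the increasing sequence $(h_j)$ is uniformly bounded. By the monotone convergence theorem of Bedford and Taylor \cite{BT}, the currents $h_j (dd^c h_j)^{n-1}$ converge weakly there to $G_\vp (dd^c G_\vp)^{n-1}$. Hence $L_n(\vp) \le \int \chi\, (dd^c G_\vp)^n$. Shrinking the support of $\chi$ to $\{0\}$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sup}]
Let $\vp$ have sup-analytic singularities. By definition, either $u = \vp$ or $u = G_\vp$ is the almost everywhere limit of an increasing sequence $\psi_j = \log\abs{\al_j} + O(1)$. Then $u = (\sup_j \psi_j)^*$, as psh functions that agree almost everywhere are equal.

Near a general point of a divisor $E = \{y_1 = 0\}$ on a model $\pi$, we have $\psi_j \circ \pi = \ord_E(\al_j) \log\abs{y_1} + O(1)$. So $\psi_j \le \psi_{j+1}$ implies that $\alb$ is increasing. Form $G_{\alb}$ on a small ball on which $u \le C$. The functions $\psi_j - C$ belong to the family in \eqref{env}, so $u \le G_{\alb} + C$. Also $u \ge \psi_j$ for all $j$, so $L_n(u) \le e(\alb)$ by (A) and (B).

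Thus $u$ satisfies conditions (i) and (ii) of Proposition~\ref{crit}. By Lemma~\ref{green}, so does $\vp$. Therefore $L_n(\vp_m) \to L_n(\vp)$.
\end{proof}

The maximality of $u$ and of the $\psi_j$ played no role in this proof.

\end{document}
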